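\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bD}{\bar{D}}

\begin{document}
\title{On the reduced phase space and nonlinear initial value problem of
generalized unimodular gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study generalized unimodular gravity, in which the lapse is a
prescribed function $f(h)$ of the determinant of the spatial metric, on
closed spatial hypersurfaces and without symmetry assumptions or
linearization. For a general $f$ we solve the second-class constraints.
The result is a theory with full spatial covariance, three local degrees
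of freedom and an explicit Hamiltonian. We prove that its initial value
problem is locally well posed when the squared speed of the extra mode is
positive on the initial hypersurface. If it is negative at a single
point, there are arbitrarily close data with no solution of the same
Sobolev regularity. We also complete the analysis of the exceptional
family $f=\alpha+\beta/\sqrt h$, which has been regarded as potentially
pathological. Under an open nondegeneracy condition its chain of
constraints terminates, it has two local degrees of freedom and a global
one, and its initial value problem is well posed. Among the well-posed
models with a general $f$, disturbances always travel at a finite speed
only when $f$ is a power law.
\end{abstract}
\begin{flushleft}
{\bf PACS: 04.20.Ex,~04.20.Fy,~04.50.Kd.}
\end{flushleft}

\section{Introduction}

One way to account for a dark component of the universe without new
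fields is to restrict the metrics over which the action of General
Relativity (GR) is varied. In unimodular gravity the determinant of the
metric is fixed, and the cosmological constant appears as a constant of
integration \cite{Unruh,HT}. Barvinsky and Kamenshchik \cite{BK} proposed
the more general restriction
\begin{equation}\label{N=f}
N=f(h),
\end{equation}
where $N$ is the lapse and $h$ is the determinant of the spatial metric.
It produces a dark fluid with the equation of state parameter $w=2hf'/f$,
which has been used as a model of dark energy and of inflation
\cite{BKinf}.

The first canonical analysis of the theory is due to Bufalo and Oksanen
\cite{BO}. For a constant $f$ they found an extra local degree of freedom
and argued that it is unstable, while for a general $f$ they found only a
global one. The latter count was corrected by Barvinsky, Kolganov, Kurov
and Nesterov \cite{BKKN}, who showed that the branch with a nonvanishing
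fluid has three local degrees of freedom. They also computed the speed of
the extra mode in linear perturbation theory on a Friedmann background,
\begin{equation}\label{csFRW}
c_s^2=\frac{w(1+w)}{\Omega},\qquad
\Omega=1+w+2\frac{d\ln w}{d\ln h}.
\end{equation}
The theory was later related to k-essence \cite{BKV}, and an action of
Henneaux--Teitelboim type was constructed \cite{NL,Nesterov}.

These works leave three questions open. First, the canonical formulations
retain second-class constraints, which have not been solved beyond
perturbation theory. Second, the nonlinear analysis excludes the models
with $\Omega\equiv0$ other than unimodular gravity. They were related to
unimodular gravity in \cite{BO}, but they generate a chain of further
constraints and were set aside in \cite{Nesterov} as potentially
pathological. Third, neither a count of constraints nor a dispersion
relation on one background shows that general initial data can be
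evolved. Existence theorems are available for unimodular gravity
\cite{HB} and for constant $w$, where the equations are those of an
ordinary fluid. To our knowledge there is none for a variable $w$. The
relation to k-essence does not supply one, since the k-essence Lagrangian
contains a function that is known only after the solution has been found
\cite{BKV}. It has even been argued recently, with the shift set to zero,
that only power laws $f$ allow inhomogeneous solutions \cite{FK}.

Our goal is to answer these three questions in the full nonlinear theory.
In Sect.~\ref{sec2} we write the field equations in a spatially covariant
form. Section~\ref{sec3} contains the Hamiltonian analysis, where the
constraints are solved for general and for exceptional functions $f$. In
Sect.~\ref{sec4} we prove that the initial value problem is well posed in
both cases, assuming $c_s^2>0$ in the former and a nondegeneracy
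condition in the latter. In Sect.~\ref{sec5} we derive an exact equation
for the extra mode, prove ill-posedness when $c_s^2<0$, and determine
which models have a finite speed of propagation. We conclude in
Sect.~\ref{conc}.

\section{Generalized unimodular gravity}
\label{sec2}

We set $M_\mathrm{P}=1$ and include no matter. The spatial hypersurfaces
are copies of a closed, connected and oriented three-manifold $\Sigma$,
and $\int$ stands for $\int_\Sigma d^3x$. To state \eqref{N=f} globally
we fix a smooth, time-independent volume density $\epsilon_0$, equal to
$1$ in the coordinates of \eqref{N=f}, and write
\begin{equation}\label{u}
u=\frac{\epsilon_0}{\sqrt h},\qquad N=F(u)=f(u^{-2}),\qquad
V_0=\int\epsilon_0 .
\end{equation}
The function $F$ is smooth and positive on an open interval that contains
the values of $u$. All conditions on $F$ refer to this interval, which
may be any neighborhood of the range of the initial $u$. From now on a
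prime denotes $d/du$.

The action is
\begin{equation}\label{S}
S=\frac12\int dt\int\sqrt h\,N\left(K_{ij}K^{ij}-K^2+R\right)
\Big|_{N=F(u)},
\end{equation}
where $K_{ij}=\frac12\partial_0h_{ij}$ and
$\partial_0=N^{-1}(\partial_t-\pounds_{\vec N})$. The derivative $D_i$,
the Laplacian $\Delta$ and the curvatures $R_{ij}$ and $R$ are those of
$h_{ij}$. The normal and mixed projections of the Einstein tensor are
\begin{equation}\label{rhoM}
\rho=\tfrac12\left(R+K^2-K_{ij}K^{ij}\right),\qquad
M_i=D^jK_{ij}-D_iK .
\end{equation}
Varying \eqref{S}, with $\delta N=-\frac12uF'h^{ij}\delta h_{ij}$, gives
\cite{BK,BO}
\begin{equation}\label{Einstein}
G_{\mu\nu}=\rho\,n_\mu n_\nu+p\,h_{\mu\nu},\qquad
p=w\rho,\qquad w=-\frac{uF'}{F},
\end{equation}
where $n^\mu$ is the unit normal. Equivalently, $M_i=0$ and
\begin{equation}\label{Kdot}
\partial_0K_{ij}=-R_{ij}+\frac{D_iD_jN}{N}-KK_{ij}+2K_{ik}K^k{}_j
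+\tfrac12(\rho-p)h_{ij}.
\end{equation}
The trace of \eqref{Kdot} gives the Raychaudhuri equation
\begin{equation}\label{Ray}
\partial_0K=\frac{\Delta N}{N}-K_{ij}K^{ij}-\tfrac12(\rho+3p).
\end{equation}
The Bianchi identity gives $\partial_0\rho+(\rho+p)K=0$ and
$\partial_i(Np)+\rho\,\partial_iN=0$. Since $Np=-uF'\rho$, these read
\begin{gather}
N\partial_0\rho=-AK\rho,\qquad A=F-uF'=(1+w)F,\label{cont}\\
F'(u)\,\rho=-q(t),\label{q}
\end{gather}
where $q$ is constant in space. By \eqref{cont}, $\rho$ either vanishes
along a normal curve or never vanishes on it. Hence for $F'\neq0$ there
are two branches \cite{BKKN}. The one with $q=0$ is vacuum GR, and it
contains all asymptotically flat solutions. We study the branch $q\neq0$,
which is the reason for taking $\Sigma$ closed.

In the variable $u$ one has $\Omega=-uF''/F'$, so the special cases of
the theory are precisely the affine functions
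\begin{equation}\label{affine}
F=\alpha+\beta u .
\end{equation}
Here $\beta=0$ is a constant $f$ and $\alpha=0$ is unimodular gravity. We
call $f$ \emph{exceptional} when \eqref{affine} holds with
$\alpha\beta\neq0$, and \emph{general} when $F'F''$ has no zeros. For a
general $f$ we define
\begin{equation}\label{defs}
B=\frac{F'}{F''},\qquad
\Xi=-(AB+uF)=\frac{F^2w'}{F''},\qquad
c_s^2=\frac{F'^2A}{F^2F''}.
\end{equation}
The last expression equals \eqref{csFRW}, but it is now a field on
spacetime. It is positive exactly when the first and second derivatives
of $\sqrt{-g}=\sqrt h f(h)$ with respect to $\sqrt h$ have the same sign.

The density $\epsilon_0$ can be removed by Moser's theorem \cite{Moser}.
It states that for a smooth family $\mu_t$ of volume densities on
$\Sigma$ with $\int\mu_t=V_0$, there is a smooth family of
diffeomorphisms $\varphi_t$ with $\varphi_t^*\mu_t=\epsilon_0$. Let us
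regard $u$ as an independent positive scalar field, subject only to
\begin{equation}\label{vol}
\int\sqrt h\,u=V_0 .
\end{equation}
Equations \eqref{Einstein} and \eqref{vol} with $N=F(u)$ are covariant
under all time-dependent diffeomorphisms of $\Sigma$. Taking
$\mu_t=\sqrt h\,u$, we can transform any smooth solution of them into one
that obeys \eqref{u}. Two such transformations differ by diffeomorphisms
that preserve $\epsilon_0$, which are gauge transformations of \eqref{S}.
Thus the covariant system and the original theory have the same solutions
modulo gauge. In the covariant system we are free to set $N^i=0$.

\section{Hamiltonian analysis}
\label{sec3}

\subsection{Hamiltonian and constraints for a general function}
\label{sec31}

The momentum conjugate to $h_{ij}$ is
$\pi^{ij}=\frac12\sqrt h(K^{ij}-Kh^{ij})$. We treat the shift as a
Lagrange multiplier, so that
\begin{equation}\label{H}
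H=\int\left(-\sqrt h\,\rho\,F(\epsilon_0/\sqrt h)+N^i\cH_i\right),
\qquad \cH_i=-\sqrt h\,M_i ,
\end{equation}
with $\rho$ given by \eqref{rhoM}. For a general $f$ and $q\neq0$ the
complete set of constraints is \cite{BKKN,Nesterov}
\begin{equation}\label{constraints}
\cH_i\approx0,\qquad
\partial_i\left[F'(\epsilon_0/\sqrt h)\,\rho\right]\approx0 .
\end{equation}
The generators of the diffeomorphisms that preserve $\epsilon_0$ are
first class, and the remaining constraints are second class.

We solve the latter by reading \eqref{q} and \eqref{vol} as equations for
$u$ and $q$ at given $(h_{ij},\pi^{ij})$,
\begin{equation}\label{usol}
u=(F')^{-1}(-q/\rho),\qquad \int\sqrt h\,(F')^{-1}(-q/\rho)=V_0 .
\end{equation}
Let $\cU$ be the set of $(h_{ij},\pi^{ij})$ for which $\rho$ has no zeros
and \eqref{usol} has a solution. The derivative
$\partial u/\partial q=-1/(\rho F'')$ has one sign on all of $\Sigma$.
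Therefore the solution is unique. By the implicit function theorem $\cU$
is open and $u[h,\pi]$ and $q[h,\pi]$ are smooth functionals on it.
Uniqueness also shows that $u[h,\pi]$ is a scalar under all spatial
diffeomorphisms. On $\cU$ we define
\begin{equation}\label{Hcov}
H_\mathrm{cov}=-\int\sqrt h\,\rho\,F\big(u[h,\pi]\big)+\int N^i\cH_i .
\end{equation}
Its first term is the unique stationary value of $-\int\sqrt h\rho F(u)$
among the fields $u$ that obey \eqref{vol}.

The second constraint in \eqref{constraints} is now equivalent to
\begin{equation}\label{gauge}
\sqrt h\,u[h,\pi]=\epsilon_0 .
\end{equation}
By Moser's theorem, every orbit of the full diffeomorphism group in $\cU$
meets the surface \eqref{gauge}. The intersection is a single orbit of
the subgroup that preserves $\epsilon_0$. Hence the surface
\eqref{constraints} modulo this subgroup is in one-to-one correspondence
with the surface $\cH_i=0$ in $\cU$ modulo all diffeomorphisms. Both
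symplectic forms are induced by the same canonical form, and
$H=H_\mathrm{cov}$ on \eqref{gauge}. We have obtained the following
result.

\emph{For every general $f$, the branch $q\neq0$ is the partial gauge
fixing \eqref{gauge} of the theory \eqref{Hcov}, whose only constraints
are the three first-class constraints $\cH_i$. Its reduced phase space is
an open subset of the one for a constant $f$, with the same symplectic
form.}

For a power law $F=u^{-w}$ with $w\neq0,-1$, Eq.~\eqref{usol} gives
$u\propto|\rho|^{1/(1+w)}$, and
\begin{equation}\label{Hpower}
H_\mathrm{cov}=-\mathrm{sgn}(\rho)\,V_0^{-w}
\left(\int\sqrt h\,|\rho|^{\frac{1}{1+w}}\right)^{1+w}+\int N^i\cH_i .
\end{equation}
At $w=0$ this becomes the Hamiltonian found in \cite{BO} for a constant
$f$. That a gradient constraint can be added as a gauge condition in the
constant case was noted in \cite{Nesterov}. Powers of the
super-Hamiltonian like those in \eqref{Hpower} are familiar from models
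in which a scalar field or a fluid serves as a clock \cite{KR,BM}.

\subsection{Constraints for an exceptional function}
\label{sec32}

For $F=\alpha+\beta u$ the function $F'$ cannot be inverted. In this case
$A=\alpha$ and $p=-\rho+\alpha\rho/N$, so that \eqref{cont} and
\eqref{Ray} become
\begin{equation}\label{excevol}
N\partial_0\rho=-\alpha K\rho,\qquad
N\partial_0K=-LN-\tfrac32\alpha\rho ,
\end{equation}
where
\begin{equation}\label{L}
L=-\Delta+K_{ij}K^{ij}-\rho
=-\Delta-\tfrac12R+\tfrac32\hat K_{ij}\hat K^{ij}
\end{equation}
and $\hat K_{ij}$ is the traceless part of $K_{ij}$. Equation \eqref{q}
says that $\rho$ is constant in space. Since $\alpha\rho\neq0$, the
preservation of this condition requires $K$ to be constant in space, and
that in turn requires the same of $LN$. Besides $\cH_i$ we thus have
\begin{equation}\label{chain}
\partial_i\rho\approx0,\qquad \partial_iK\approx0,\qquad
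\partial_i(LN)\approx0,\qquad N=\alpha+\beta\epsilon_0/\sqrt h .
\end{equation}
The first two of these constraints appear in \cite{Nesterov}.

We call the data \emph{nondegenerate} if the only function $y$ with
$\int\sqrt h\,y=0$ and $Ly=\mathrm{const}$ is $y=0$. The map
\begin{equation}\label{calL}
\cL(y,\chi)=\left(Ly-\chi,\ \int\sqrt h\,y\right),\qquad
\cL:H^{j+2}\times\mathbb R\to H^j\times\mathbb R,
\end{equation}
where $H^j$ is the Sobolev space on $\Sigma$, is Fredholm of index zero.
Nondegeneracy therefore means that $\cL$ is invertible, and it is an open
condition. It holds whenever $K_{ij}K^{ij}\ge\rho$, because then
$0=\int\sqrt h\,yLy\ge\int\sqrt h\,|Dy|^2$. In particular it holds for
spatially flat Friedmann data, where $L=-\Delta$, and for all nearby
data.

Consider now the preservation of the last constraint in \eqref{chain}.
From \eqref{u},
\begin{equation}
\partial_tu=N^i\partial_iu-uNK-D_i(uN^i),
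\end{equation}
while the shift enters $\partial_th_{ij}$ and $\partial_t\pi^{ij}$ only
through Lie derivatives. Hence
\begin{equation}
\partial_t(LN)=N^i\partial_i(LN)-\beta L\,D_i(uN^i)
+\text{terms without the shift}.
\end{equation}
The first term vanishes on the constraint surface, and $D_i(uN^i)$ ranges
over all functions of zero mean. For nondegenerate data, exactly one such
function makes the right-hand side constant in space. So this condition
fixes the divergence of the shift, and the chain ends with \eqref{chain}.

The constraints can be solved by the conformal method \cite{York}. Fix a
nondegenerate solution. Choose a nearby metric $\tilde h_{ij}$, a tensor
$S_{ij}$ near $\hat K_{ij}$ that is transverse and traceless for
$\tilde h_{ij}$, and constants $K$ and $V$ near the given mean curvature
and volume. The fields
\begin{equation}
h_{ij}=\psi^4\tilde h_{ij},\qquad
K_{ij}=\psi^{-2}S_{ij}+\tfrac13Kh_{ij}
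\end{equation}
obey $M_i=0$ and $\partial_iK=0$ for every $\psi>0$. It remains to find
$\psi$ and a constant $\rho$ such that
\begin{equation}\label{LY}
\tfrac12\psi^{-5}\big(\tilde R\psi-8\tilde\Delta\psi\big)
-\tfrac12\psi^{-12}|S|^2_{\tilde h}+\tfrac13K^2-\rho=0,\qquad
\int\sqrt{\tilde h}\,\psi^6=V .
\end{equation}
At the given solution, where $\psi=1$, the linearization of \eqref{LY} is
$(4L\delta\psi-\delta\rho,\ 6\int\sqrt h\,\delta\psi)$. This is
invertible, so \eqref{LY} has a unique nearby solution. The last
constraint in \eqref{chain} and the condition \eqref{vol} together read
\begin{equation}\label{lapse}
\cL(N,\chi)=(0,\ \alpha V+\beta V_0),\qquad V=\int\sqrt h .
\end{equation}
This determines $N$, and hence $u=(N-\alpha)/\beta$. Finally Moser's
theorem gives $\sqrt h\,u=\epsilon_0$, uniquely up to gauge. The
symplectic potential is
\begin{equation}
\int\pi^{ij}\delta h_{ij}
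=\tfrac12\int\sqrt{\tilde h}\,S^{ij}\delta\tilde h_{ij}
-\tfrac23K\,\delta V ,
\end{equation}
with the indices of $S_{ij}$ raised by $\tilde h^{ij}$. This proves the
following.

\emph{For an exceptional $f$ and near any nondegenerate data with
$\rho\neq0$, the constraints $\cH_i$ and \eqref{chain} are complete. The
reduced phase space consists of the conformal geometry of $\Sigma$, its
transverse traceless momentum, and one global canonical pair
$(V,-\frac23K)$. The Hamiltonian is}
\begin{equation}\label{Hexc}
H=-(\alpha V+\beta V_0)\,\rho ,
\end{equation}
\emph{where $\rho$ is determined by \eqref{LY}.}

Since $H$ is conserved, $\rho\propto(\alpha V+\beta V_0)^{-1}$. The dark
energy density is exactly homogeneous even in an inhomogeneous spacetime,
but it changes with the volume. These models are therefore not equivalent
to unimodular gravity.

Constant mean curvature and an elliptic equation for the lapse are
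characteristic of the cuscuton \cite{ACG,GG}, with which the theory was
compared in \cite{BKV}. A special family without a dynamical scalar on
Friedmann backgrounds was noticed in \cite{BKKN}. The problem \eqref{LY}
is of the kind that defines the Hamiltonian of shape dynamics \cite{GGK}.

\subsection{Counting of physical degrees of freedom}

There are twelve canonical variables at each point. For a constant or a
general $f$, the three first-class constraints of \eqref{Hcov} leave
$(12-6)/2=3$ local degrees of freedom. The quantity $q[h,\pi]$ is a
functional of these and is not an additional variable. For an exceptional
$f$ there are six constraints and two gauge parameters, which leaves
$(12-6-2)/2=2$ local degrees of freedom, as found explicitly above.

\section{Initial value problem}
\label{sec4}

We now show that these degrees of freedom can be evolved. We use the
covariant system of Sect.~\ref{sec2} with $N^i=0$. Let $s\ge5$ be an
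integer. By \emph{$H^s$ data} we mean fields
$(h_{ij},K_{ij},u)\in H^s\times H^{s-1}\times H^s$ that obey $M_i=0$,
\eqref{vol}, and \eqref{q} with $q\neq0$. In the exceptional case we also
require $K$ and $LN$ to be constant. An \emph{$H^s$ solution} has
\begin{equation}
h_{ij},\,u\in C^0([0,T];H^s)\cap C^1([0,T];H^{s-1}).
\end{equation}
We call the problem \emph{well posed} if the following holds. There is a
unique $H^s$ solution for some $T>0$. The time $T$ is uniform for nearby
data, and the solution depends continuously on them in the $H^{s-1}$
norm. The solution is smooth when the data are smooth.

\subsection{Constant function \texorpdfstring{$f$}{f}}

This case is covered by known results. Equation \eqref{q} is empty, and
\eqref{Einstein} describes dust that moves along the geodesics normal to
the initial hypersurface. Smooth data for the Einstein--dust system with
$\rho>0$ have a unique local development \cite{FB}, and Gaussian
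coordinates give it a constant lapse.

In particular the exponential instability reported in \cite{BO} is
absent. For $N=1$ and $h_{ij}=\delta_{ij}+\gamma_{ij}$, the linearized
equations \eqref{cont} and \eqref{Ray} are $\partial_t\rho=0$ and
$\partial_t^2\gamma=-\rho$, where $\gamma$ is the trace. So $\gamma$
grows at most quadratically in time. The elliptic equation of \cite{BO}
was obtained by imposing a spatial harmonic gauge at all times in
addition to $N^i=0$, although the latter leaves only time-independent
changes of coordinates.

\subsection{General function \texorpdfstring{$f(h)$}{f(h)}}
\label{sec42}

Let $\sigma=\dot q/q$. Differentiating \eqref{q} and using \eqref{cont}
we get
\begin{equation}\label{udot}
\partial_tu=B(\sigma+AK),\qquad \dot q=\sigma q .
\end{equation}
It follows that
\begin{equation}\label{mudot}
\partial_t(\sqrt h\,u)=\sqrt h\,(B\sigma-\Xi K).
\end{equation}
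Hence \eqref{vol} is preserved if and only if
\begin{equation}\label{sigma}
\sigma=\frac{\int\sqrt h\,\Xi K}{\int\sqrt h\,B}.
\end{equation}
The denominator is nonzero because $B$ has one sign. For $\phi=\ln N$,
Eq.~\eqref{udot} reads
\begin{equation}\label{phidot}
\partial_0\phi=c_s^2K+\frac{F'B}{F^2}\,\sigma .
\end{equation}

Apart from the nonlocal term, \eqref{phidot} has the form of the
Bona--Mass\'o slicing condition \cite{BMSS}. We therefore borrow an idea
from hyperbolic formulations of vacuum GR \cite{ST,NOR,GMG,BS}, namely an
auxiliary vector that is driven by the momentum constraint. Here the
lapse is physical and $c_s^2$ cannot be chosen, so we need a formulation
that works for every positive function $c_s^2$. For the rest of this
subsection we assume $c_s^2>0$ on the initial hypersurface.

\paragraph{Extended system.}
The unknowns are $h_{ij}$, $K_{ij}$, $u$, $q$ and a covector $Z_i$ that
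vanishes initially. We define $N=F(u)$, $\varrho=-q/F'(u)$ and
$p=w\varrho$, and we do not assume that $\varrho$ equals the curvature
$\rho$ of \eqref{rhoM}. We impose \eqref{udot}, \eqref{sigma} and
\begin{align}
\partial_0h_{ij}&=2K_{ij},\label{ext1}\\
\partial_0K_{ij}&=-R_{ij}+\frac{D_iD_jN}{N}-KK_{ij}+2K_{ik}K^k{}_j
+\tfrac12(\varrho-p)h_{ij}+D_{(i}Z_{j)},\label{ext2}\\
\partial_0Z_i&=\kappa M_i,\qquad \kappa=1+c_s^2 .\label{ext3}
\end{align}
Every solution of the theory solves this system with $Z_i=0$.

\paragraph{Symmetric hyperbolicity.}
Let $\bD$ be the connection of a fixed smooth metric. Indices are still
raised with $h^{ij}$. Define
\begin{equation}\label{da}
d_{kij}=\tfrac12\bD_kh_{ij},\qquad a_j=\partial_j\phi,\qquad
d_j=h^{kl}d_{jkl},\qquad e_j=h^{kl}d_{klj}.
\end{equation}
We promote $d_{kij}$ and $a_j$ to independent unknowns. Their equations
are the spatial derivatives of the equations for $\partial_th_{ij}$ and
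$\partial_t\phi$, with $\bD_kh_{ij}$ and $\partial_j\phi$ replaced by
$2d_{kij}$ and $a_j$. The differences $d_{kij}-\frac12\bD_kh_{ij}$ and
$a_j-\partial_j\phi$ then obey linear homogeneous ordinary differential
equations in $t$, so they remain zero.

We write $\simeq$ for equality up to smooth functions of $x$, $\sigma$
and the undifferentiated unknowns. From \eqref{da},
\begin{equation}\label{Ricci}
R_{ij}\simeq-\bD^kd_{kij}+2\bD_{(i}e_{j)}-\bD_{(i}d_{j)},\qquad
\bD^kd_{(ij)k}\simeq\bD_{(i}e_{j)} .
\end{equation}
The evolution equations give
\begin{equation}\label{traces}
\partial_0d_j\simeq\partial_jK,\quad
\partial_0e_j\simeq\bD^kK_{kj},\quad
\partial_0a_j\simeq c_s^2\partial_jK,\quad
\partial_0Z_j\simeq\kappa(\bD^kK_{kj}-\partial_jK).
\end{equation}
Since $\Sigma$ is compact, there is a constant $\zeta\in(0,1)$ such that
\begin{equation}
m=\kappa-2+\zeta=c_s^2-1+\zeta>0
\end{equation}
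on the initial hypersurface. We replace $Z_j$ and $a_j$ by
\begin{equation}\label{WY}
W_j=Z_j+a_j+d_j-(2-\zeta)e_j,\qquad Y_j=a_j-c_s^2d_j,
\end{equation}
and define $(Pd)_{kij}=d_{kij}-\zeta d_{(ij)k}$. Inserting \eqref{Ricci}
into \eqref{ext2} and using \eqref{traces}, we obtain the first-order
system
\begin{equation}\label{FOSH}
\begin{aligned}
\partial_0d_{kij}&\simeq\bD_kK_{ij},&
\partial_0K_{ij}&\simeq\bD^k(Pd)_{kij}+\bD_{(i}W_{j)},\\
\partial_0W_j&\simeq m\,\bD^kK_{kj},\qquad&
\partial_0(Y_j,h_{ij},u,q)&\simeq0 .
\end{aligned}
\end{equation}
The term $\partial_jK$ has dropped out of $\partial_0W_j$, because its
coefficient is $1+c_s^2-\kappa=0$.

Let $U$ denote all the unknowns, so that \eqref{FOSH} has the form
\begin{equation}\label{abstract}
\partial_tU=\cA^k(x,U,\Lambda)\bD_kU+\cB(x,U,\Lambda),\qquad
\Lambda=\Lambda[U],
\end{equation}
with $\Lambda=\sigma$. The bilinear form
$\tilde d^{kij}d_{(ij)k}=\tilde d^{kij}d_{ikj}$ is symmetric and bounded
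by $|\tilde d||d|$. Hence $P$ is symmetric and $P\ge1-\zeta>0$, and
\begin{equation}\label{Q}
\cQ=d^{kij}(Pd)_{kij}+K^{ij}K_{ij}+\frac{W^jW_j}{m}+\dots
\end{equation}
is a positive definite quadratic form. The dots stand for the squares of
the remaining components, taken with the fixed metric. For a covector
$\xi_k$ and two vectors $U$ and $\tilde U$,
\begin{equation}
\cQ(\tilde U,\cA^k\xi_kU)=N\xi_k\left[(P\tilde d)^{kij}K_{ij}
+(Pd)^{kij}\tilde K_{ij}+\tilde K^{kj}W_j+K^{kj}\tilde W_j\right].
\end{equation}
This is symmetric in $U$ and $\tilde U$, so \eqref{FOSH} is symmetric
hyperbolic.

\paragraph{Existence and uniqueness.}
The standard theorem for quasilinear symmetric hyperbolic systems
\cite{Kato,Taylor} gives a unique local solution in
$C^0H^r\cap C^1H^{r-1}$ for data $U_0\in H^r$ with $r>5/2$. We take
$r=s-1$. The theorem extends to \eqref{abstract} provided that $\cQ$ does
not contain $\Lambda$ and that
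\begin{equation}\label{Lambda}
\begin{aligned}
\|\Lambda[U]-\Lambda[\tilde U]\|_{H^j}&\le c\,\|U-\tilde U\|_{H^j},
&& 0\le j\le r,\\
\|\Lambda[U]\|_{H^j}&\le c_j\left(1+\|U\|_{H^j}\right),&& j\ge r,
\end{aligned}
\end{equation}
for fields that are bounded in $H^r$ and uniformly close to $U_0$.

To see this, define $U_{n+1}$ by solving the linear system whose
coefficients are evaluated at $(U_n,\Lambda[U_n])$. By \eqref{Lambda},
these coefficients obey the same Sobolev estimates as smooth local
functions of $U_n$. No time derivative of $\Lambda$ occurs in the energy
identity, since $\cQ$ does not contain it. The $H^r$ energy estimate thus
bounds the iterates on a common time interval. They stay uniformly close
to $U_0$ for a short time, because $\partial_tU_n$ is bounded in
$H^{r-1}$. The $L^2$ estimate for differences gives convergence,
uniqueness and Lipschitz dependence on the data in $L^2$, and
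interpolation gives continuous dependence in $H^{r-1}$. For $j>r$ the
estimates are linear in the $H^j$ norm, so higher regularity persists on
the same interval.

The functional \eqref{sigma} is a ratio of integrals of smooth functions
of $U$, with a denominator bounded away from zero. It is constant in
space and Lipschitz in the $L^2$ norm. It therefore satisfies
\eqref{Lambda}, and the extended system has a unique local solution. By
\eqref{da}, $h_{ij}$ and $u$ belong to $H^s$.

\paragraph{Preservation of the constraints.}
It remains to show that $Z_i$, $M_i$ and $C=\rho-\varrho$ stay zero. The
tensor $T_{\mu\nu}=\varrho n_\mu n_\nu+ph_{\mu\nu}$ is conserved on
solutions of the extended system. Indeed, \eqref{udot} gives
$\partial_t\varrho=-AK\varrho$, and $Np=qu$ gives
$\partial_i(Np)+\varrho\,\partial_iN=0$. Hence
$E_{\mu\nu}=G_{\mu\nu}-T_{\mu\nu}$ has zero divergence. Its normal and
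mixed projections are $C$ and $M_i$. Equation \eqref{ext2} says that
$E_{ij}-\frac12h_{ij}E^\mu{}_\mu=D_{(i}Z_{j)}$, that is,
\begin{equation}
E_{ij}=D_{(i}Z_{j)}+(C-D^kZ_k)h_{ij}.
\end{equation}
The projections of $\nabla^\mu E_{\mu\nu}=0$ are
\begin{equation}\label{Bianchi}
\begin{aligned}
\partial_0C&=D^iM_i+2a^iM_i-KC-K^{ij}E_{ij},\\
\partial_0M_i&=D^jE_{ij}+a^jE_{ij}+a_iC-KM_i .
\end{aligned}
\end{equation}
Define $\omega_{ji}=D_jZ_i-D_iZ_j$ and $X=D^kZ_k-\kappa C$. Commuting
derivatives gives
\begin{equation}
D^jE_{ij}=D_iC+\tfrac12D^j\omega_{ji}+R_{ij}Z^j .
\end{equation}
We write $\sim$ for equality up to terms linear in $C$, $M_i$, $Z_i$ and
$D_iZ_j$ with bounded coefficients. Then \eqref{ext3} and \eqref{Bianchi}
imply
\begin{equation}\label{prop}
\begin{gathered}
\partial_0C\sim D^iM_i,\qquad
\partial_0M_i\sim D_iC+\tfrac12D^j\omega_{ji},\\
\partial_0\omega_{ji}\sim\kappa(D_jM_i-D_iM_j),\qquad
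\partial_0X\sim0,\qquad \partial_0Z_i\sim0 .
\end{gathered}
\end{equation}
Consider the energy
\begin{equation}\label{I}
\cI=\int\sqrt h\left(C^2+M^iM_i+\frac{\omega^{ij}\omega_{ij}}{4\kappa}
+X^2+Z^iZ_i\right).
\end{equation}
It controls all first derivatives of $Z_i$, by the identity
\begin{equation}
\int\sqrt h\,D^iZ^jD_iZ_j=\int\sqrt h\left(\tfrac12\omega^{ij}\omega_{ij}
+(D^kZ_k)^2-R^{ij}Z_iZ_j\right).
\end{equation}
The terms displayed in \eqref{prop} contribute
$\int\sqrt h\,ND_j(2CM^j+\omega^{ji}M_i)$ to $\dot\cI$. After an
integration by parts this is bounded by a multiple of $\cI$, and so are
all other contributions. Since $\cI(0)=0$, Gronwall's inequality gives
$\cI=0$. Thus \eqref{Einstein} holds, while \eqref{vol} holds by the
choice of $\sigma$. We have proved the following.

\emph{For a general $f$, the initial value problem is well posed for all
$H^s$ data, $s\ge5$, on which $c_s^2>0$. No symmetry or smallness is
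required.}

Such inhomogeneous data exist for every $f$ that has $c_s^2>0$ on some
interval. By Sect.~\ref{sec31}, any solution of the momentum constraint
near suitable Friedmann data will do. The restriction to power laws found
in \cite{FK} comes from imposing $N^i=0$ and $\sqrt h\,u=\epsilon_0$
together. By \eqref{mudot} this requires $B\sigma=\Xi K$ at every point,
which is automatic only when $w'=0$. In general the Moser diffeomorphism
depends on time, and it produces a nonzero shift in the original
coordinates.

\subsection{Exceptional function \texorpdfstring{$f(h)$}{f(h)}}

Here the lapse obeys an elliptic equation, as it does in GR with constant
mean curvature slicing \cite{AM}. Assume that the data are nondegenerate.
The unknowns are $h_{ij}$, $K_{ij}$, $Z_i$ and two functions of time,
$\varrho$ and $\tau$, whose initial values are $\rho$ and $K$. We define
$(N,\chi)$ by \eqref{lapse}, where now $L=-\Delta+K_{ij}K^{ij}-\varrho$,
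and we put $p=-\varrho+\alpha\varrho/N$. We keep \eqref{ext1} and
\eqref{ext2}, and we add
\begin{equation}\label{extexc}
\partial_0Z_i=2M_i+\partial_iK,\qquad
\dot\varrho=-\alpha\tau\varrho,\qquad
\dot\tau=-\chi-\tfrac32\alpha\varrho .
\end{equation}
By Sect.~\ref{sec32}, every solution of the theory solves this system
with $Z_i=0$ and $\tau=K$.

We take $\Lambda=(\chi,N,\bD N,\bD\bD N)$, so that $D_iD_jN$ belongs to
$\cB$. With $W_j=Z_j+d_j-(2-\zeta)e_j$, and without $Y_j$ and $u$, we
again obtain \eqref{FOSH}, now with $m=\zeta$. The symmetrizer \eqref{Q}
does not contain $N$.

To verify \eqref{Lambda}, note that the coefficients of $\cL=\cL_U$ are
smooth functions of $U$. For $U$ uniformly close to $U_0$, the inverse of
$\cL_U$ is thus uniformly bounded from $L^2\times\mathbb R$ to
$H^2\times\mathbb R$. By elliptic regularity with $H^r$ coefficients, it
is also bounded from $H^j\times\mathbb R$ to $H^{j+2}\times\mathbb R$ for
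$j\le r$. We have
\begin{equation}
\cL_U(N-\tilde N,\chi-\tilde\chi)
=(\cL_{\tilde U}-\cL_U)(\tilde N,\tilde\chi)
+\big(0,\alpha(V-\tilde V)\big).
\end{equation}
Since $\tilde N\in H^{r+2}$, and multiplication by an $H^r$ function is
bounded on $H^j$, this gives the first inequality in \eqref{Lambda}.
Differentiating $LN=\chi$ and using the product estimates gives
$\|N\|_{H^{j+2}}\le c_j(1+\|N\|_{H^{j+1}}+\|U\|_{H^j})$, and the second
inequality follows by induction on $j$. The extended system therefore has
a unique local solution.

For the constraints we put $\kappa=2$ and introduce $\theta=K-\tau$. The
trace of \eqref{ext2} is $\partial_tK=-LN-\frac32\alpha\varrho+NX$, and
hence
\begin{equation}
\partial_0\theta=X .
\end{equation}
The spatial conservation law for $T_{\mu\nu}$ holds identically, while
$\partial_0\varrho+(\varrho+p)K=\alpha\varrho\theta/N$. This adds a
multiple of $\theta$ to the first equation in \eqref{Bianchi}. Let $\sim$
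now also omit terms linear in $\theta$ and $D_i\theta$. Then \eqref{prop}
holds, except that the equation for $X$ is replaced by the pair
\begin{equation}
\partial_0X\sim\Delta\theta,\qquad \partial_0D_i\theta\sim D_iX .
\end{equation}
We add $\theta^2+D^i\theta D_i\theta$ to the integrand of \eqref{I}. The
new derivative terms in $\dot\cI$ combine into
$2\int\sqrt h\,ND_i(XD^i\theta)$, which is again bounded by a multiple of
$\cI$. So $\cI=0$ as before. Finally $u=(N-\alpha)/\beta$ has the
prescribed initial value and obeys \eqref{vol}, both by \eqref{lapse}.

\emph{For an exceptional $f$, the initial value problem is well posed for
all nondegenerate $H^s$ data, $s\ge5$, whatever the signs of $\rho$ and
$1+w$.}

\section{Propagation of the extra mode in the case of a general function
\texorpdfstring{$f(h)$}{f(h)}}
\label{sec5}

Where $c_s^2\neq0$, Eq.~\eqref{phidot} gives
$K=c_s^{-2}\partial_0\phi-\sigma/A$. Inserting this into \eqref{Ray} we
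obtain
\begin{equation}\label{wave}
\partial_0\!\left(\frac{\partial_0\phi}{c_s^2}\right)-\Delta\phi
=D^i\phi D_i\phi-K_{ij}K^{ij}-\tfrac12(1+3w)\rho
+\partial_0\!\left(\frac{\sigma}{A}\right).
\end{equation}
This equation is exact. It shows that on any solution the extra mode is
carried by the lapse and has the local speed $c_s$. Where $c_s^2<0$ the
equation is elliptic in spacetime.

\subsection{Ill-posedness for a negative
\texorpdfstring{$c_s^2$}{squared speed}}

We first show that ellipticity imposes a condition on the initial data.
Consider an $H^s$ solution, $s\ge5$, such that initially $K\in H^s$ and
$c_s^2<0$ on the closure of a ball $O\subset\Sigma$. We claim that
\begin{equation}\label{gain}
\rho|_{t=0}\in H^{s+1/2}_\mathrm{loc}(O).
\end{equation}

Equations \eqref{Kdot}, \eqref{udot} and \eqref{sigma} hold for either
sign of $c_s^2$. Differentiating them repeatedly in time shows that
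$\partial_t^jh_{ij}$ and $\partial_t^ju$ belong to $C^0H^{s-j}$ for
$j\le s$. In particular $h_{ij}$ and $\phi$ are $H^s$ functions on
spacetime. When \eqref{sigma} is differentiated with the help of
\eqref{Ray}, the only term with second derivatives is
\begin{equation}
\int\sqrt h\,\Xi\,\Delta N=-\int\sqrt h\,D^i\Xi\,D_iN .
\end{equation}
So $\dot\sigma$ is built from integrals of smooth functions of $h_{ij}$,
$K_{ij}$, $u$, $\partial_iu$ and $q$, and it is $s-1$ times continuously
differentiable. After shrinking $T$, Eq.~\eqref{wave} on $(0,T)\times O$
thus has the form
\begin{equation}
b^{\mu\nu}\partial_\mu\partial_\nu\phi=J,\qquad
b^{\mu\nu}\in H^s,\qquad J\in H^{s-1},
\end{equation}
with $b^{\mu\nu}$ positive definite and $b^{0i}=0$. By \eqref{phidot},
the Neumann datum $\partial_t\phi|_{t=0}$ is in $H^s$.

Let $y\in H^2$ be a spatial derivative of $\phi$ of order $s-2$. Then
$b^{\mu\nu}\partial_\mu\partial_\nu y\in H^1$. Indeed, the first
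derivatives of the commutator are products of derivatives of
$\partial b$ and $\partial^2\phi$ of total order at most $s-2$. Both of
these functions are in $H^{s-2}$ with $s-2>2$, so such products are
square integrable in four dimensions. Furthermore $b^{\mu\nu}\in C^2$ and
$\partial_ty|_{t=0}\in H^2$. An $H^2$ solution of an elliptic equation
with $C^2$ coefficients, an $H^1$ source and $H^{3/2}$ Neumann data is
locally in $H^3$ up to the boundary \cite{Grisvard}. The trace of $y$ at
$t=0$ is therefore locally in $H^{5/2}$, and
$\phi|_{t=0}\in H^{s+1/2}_\mathrm{loc}(O)$. Since $\rho=-q/F'(u)$ is a
smooth function of $\phi$, this proves \eqref{gain}.

Now take any smooth data with $c_s^2<0$ at some point, and hence on the
closure of a ball $O$. We construct nearby data that violate
\eqref{gain}. Put
\begin{equation}\label{pert}
h^\delta_{ij}=\psi^4h_{ij},\qquad
K^\delta_{ij}=\psi^{-2}\hat K_{ij}+\tfrac13K^\delta h^\delta_{ij},\qquad
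\psi=1+\delta\,\eta ,
\end{equation}
where $\delta$ is a small constant and $\eta\in H^{s+2}$ is not in
$H^{s+5/2}_\mathrm{loc}(O)$. The momentum constraint is
$D^j\hat K_{ij}=\frac23\partial_iK$, and its left-hand side is multiplied
by $\psi^{-6}$. It is therefore preserved if
\begin{equation}\label{dK}
\partial_iK^\delta=\psi^{-6}\partial_iK .
\end{equation}
If $K$ is constant on $O$, we take $\eta$ supported in $O$ and
$K^\delta=K$. Otherwise, by Sard's theorem, $K(O)$ contains an interval
of regular values of $K$ on $\Sigma$. We then choose a function
$\eta_1\in H^{s+2}(\mathbb R)\setminus H^{s+5/2}(\mathbb R)$ with compact
support inside that interval, and set
\begin{equation}
\eta=\eta_1(K),\qquad
K^\delta=\int_0^K\frac{dz}{(1+\delta\,\eta_1(z))^6}.
\end{equation}
In both cases $\eta$ has the required regularity, \eqref{dK} holds and
$K^\delta\in H^{s+2}$.

The curvature \eqref{rhoM} of the data \eqref{pert} is
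\begin{equation}
\rho^\delta=-4\delta\,\psi^{-5}\Delta\eta+\text{terms in }H^{s+2}.
\end{equation}
It tends to $\rho$ in $H^s$ as $\delta\to0$. For $\delta\neq0$ it is not
in $H^{s+1/2}_\mathrm{loc}(O)$, by elliptic regularity for $\Delta$.
Equation \eqref{usol} supplies $q^\delta\to q$ and $u^\delta\to u$ in
$H^s$, so that all constraints hold. For small $\delta$ we still have
$c_s^2<0$ on the closure of $O$, and a solution would contradict
\eqref{gain}.

\emph{For a general $f$ and any $s\ge5$, all smooth data with $c_s^2<0$
at some point are limits in $H^s$ of data that have no $H^s$ solution on
any time interval.}

Together with Sect.~\ref{sec42}, this decides the question for all smooth
data with $\min_\Sigma c_s^2\neq0$. The problem is well posed near such
data if and only if this minimum is positive.

\subsection{Domain of dependence}

Let $c_s^2>0$. For a power law we have $\Xi=0$ and $\sigma=0$. The system
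\eqref{FOSH} is then local and symmetric hyperbolic, so disturbances
travel at a finite speed. The extra mode has $c_s^2=w$.

For other functions, Nesterov and Lyamkina have argued that the physical
sector is spatially nonlocal \cite{NL}. The existence result lets us show
that this nonlocality transmits signals. Choose $u_0$ with
$w'(u_0)\neq0$. On a flat torus of volume $V_0/u_0$ take
\begin{equation}\label{pulse}
u=u_0,\qquad
K^i{}_j=\mathrm{diag}\left(k+\frac{y^2}{2k},\ k+y,\ k-y\right),
\end{equation}
where $k\neq0$ is a constant and $y(x^1)$ is smooth and supported in a
thin slab. For every $y$ we have $M_i=0$ and $\rho=3k^2$. These are
therefore admissible data with the same $q$, and each has a unique smooth
development. Outside the slab they coincide with Friedmann data.

Since $K=3k+y^2/2k$, Eqs.~\eqref{udot} and \eqref{sigma} give, at $t=0$
and at every point outside the slab,
\begin{equation}\label{signal}
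n^\mu\partial_\mu w=-3ku_0w'+\frac{Fw'^2}{2kF''}\,\langle y^2\rangle ,
\end{equation}
where the brackets denote the spatial average. The left-hand side is a
local curvature invariant. By \eqref{Einstein}, $w$ is fixed by the
eigenvalues of the Einstein tensor and $n^\mu$ is its future unit
timelike eigenvector, which is unique because $\rho(1+w)\neq0$. A
localized gravitational disturbance thus changes the geometry immediately
at any distance.

\emph{For a general $f$ with $c_s^2>0$, the speed of propagation is
finite for all data if and only if $f\propto h^n$ with $n>0$. The sound
cone then lies within the light cone exactly when $n\le\frac12$.}

\section{Conclusions}
\label{conc}

We have analyzed the constraints and the evolution of generalized
unimodular gravity without expanding around a background. The results for
the branch with a nonvanishing dark fluid are collected below. The first
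two rows were known.
\begin{center}
\begin{tabular}{lcl}
\hline
Function $f$ & Local degrees of freedom & Initial value problem\\
\hline
constant & 3 & that of Einstein--dust\\
$\beta/\sqrt h$ & 2 & that of GR with $\Lambda$\\
$\alpha+\beta/\sqrt h$ & 2 & well posed if nondegenerate\\
general, $\min c_s^2>0$ & 3 & well posed\\
general, $\min c_s^2<0$ & 3 & ill posed\\
\hline
\end{tabular}
\end{center}

For a general $f$, the breaking of spatial covariance is a choice of
gauge. The fixed density $\epsilon_0$ enters the physics only through the
number $V_0$, and the Hamiltonian \eqref{Hcov} describes the theory
without second-class constraints. The gradient stability condition found
on Friedmann backgrounds in \cite{BKKN} turns out to govern, point by
point, the existence of solutions of the nonlinear theory. A variable
equation of state is compatible with a well-posed evolution, but it
implies the action at a distance \eqref{signal}.

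The exceptional family is a consistent theory near nondegenerate data. It
propagates only the two tensor modes, and its dark energy density evolves
in time while remaining exactly homogeneous. It is well posed also for
$w<-1$.

Our results are local in time and do not address the formation of shocks
or stability at late times. Well-posedness also does not exclude a ghost,
which depends on the sign of the kinetic term \cite{BKKN}. We have not
treated matter couplings, degenerate data of the exceptional family, or
the borderline data on which $\min c_s^2=0$ or $F'F''$ vanishes without
$F$ being affine.

\end{document}
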